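\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\tN}{\widetilde{\mathbb{N}}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\flux}[2]{\langle \partial_\nu #1,\,#2\rangle}

\title{A short proof of the inversion formula\\ for a planar conductivity inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi, Helsing, Kang and Lim expressed the exterior conformal mapping of a planar inclusion of arbitrary constant conductivity through its generalized polarization tensors (GPTs). We give a short, self-contained proof of their inversion formula and of the matrix factorizations behind it. The proof rests on Parseval's identity on the level curves of the conformal mapping. It treats smooth and nonsmooth inclusions together and covers every simply connected Lipschitz inclusion, star-shaped or not.
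\end{abstract}

\section{Introduction}

Electrical impedance tomography seeks the conductivity of a body from voltages and currents measured outside it \cite{Calderon}; see \cite{Borcea,Uhlmann} for surveys. The measurements depend nonlinearly on the unknown, and exact inversion formulas are scarce even when the unknown is a single homogeneous inclusion.

The exterior response of such an inclusion is recorded by its generalized polarization tensors (GPTs) \cite{AK}. In the plane, the shape of a simply connected inclusion is recorded by the Laurent coefficients of its exterior conformal mapping. For insulators and perfect conductors, formulas leading from the GPTs to these coefficients were found in \cite{KLL,CHL,CKL1}.

Choi, Helsing, Kang and Lim \cite{CHKL} settled the case of finite conductivity. They factorized the two matrices of complex GPTs through the Grunsky matrix of the inclusion and cancelled a common factor. For $C^{1,\alpha}$ boundaries, their proof starts from a formula of \cite{CKL2}, which in turn depends on the series expansions of layer potential operators in \cite{JL}. A separate approximation argument reaches Lipschitz inclusions that are piecewise smooth and star-shaped about their conformal center. General Lipschitz inclusions were left as an open question.

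Here we prove the factorizations (Theorem \ref{thm:factor}) and the inversion formula (Theorem \ref{thm:main}) directly, for all simply connected Lipschitz inclusions. The proof exploits the two roles of the GPTs: they are the expansion coefficients of the exterior potential, and they are also the moments of its flux through the boundary. Parseval's identity computes the moments from the coefficients. The outcome is a pair of linear equations for the GPTs, and solving this pair gives the factorizations. We need no basis of a boundary Sobolev space, no expansion of the Neumann--Poincar\'e operator, no boundary regularity of the conformal mapping, and no monotonicity or continuity of the GPTs with respect to the domain. The proof quotes only the textbook facts listed in Section \ref{sec:pre}.

After fixing notation in Section \ref{sec:pre}, we describe the earlier proofs in Section \ref{sec:prev}. Section \ref{sec:main} contains the whole of the new proof. Section \ref{sec:trunc} is a supplement on truncated GPT matrices, and Section \ref{sec:concl} offers closing remarks.

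\section{Preliminary}\label{sec:pre}

\subsection{Problem formulation}

Throughout, $\Om\subset\RR^2=\CC$ is a bounded Lipschitz domain whose boundary is a Jordan curve, $\nu$ is its outward normal, and $E=\CC\setminus\ol\Om$. The conductivities $\sigma_c$ of $\Om$ and $\sigma_m$ of $E$ are distinct positive constants, so that
\[
\lambda=\frac{\sigma_c+\sigma_m}{2(\sigma_c-\sigma_m)}\quad\text{is real and}\quad|\lambda|>\frac12 .
\]
The single-layer potential and the Neumann--Poincar\'e (NP) operator are
\[
S\varphi(z)=\frac1{2\pi}\int_{\p\Om}\ln|z-z'|\,\varphi(z')\,d\sigma(z'),\qquad
K^*\varphi(z)=\frac{1}{2\pi}\,p.v.\!\int_{\p\Om}\frac{(z-z')\cdot\nu_z}{|z-z'|^2}\,\varphi(z')\,d\sigma(z').
\]
On the space $L^2_0(\p\Om)$ of densities with mean zero, $\lambda I-K^*$ has a bounded inverse \cite{EFV,Verchota}.

\begin{definition}[see \cite{CHKL}]
The complex GPTs are the entries of the matrices $\NN^{(1)}$, $\NN^{(2)}$ given, for $m,n\ge1$, by
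\[
\NN^{(1)}_{mn}=\int_{\p\Om}z^n\,(\lambda I-K^*)^{-1}[\p_\nu z^m]\,d\sigma,\qquad
\NN^{(2)}_{mn}=\int_{\p\Om}z^n\,(\lambda I-K^*)^{-1}[\p_\nu \ol{z}^{\,m}]\,d\sigma .
\]
\end{definition}

The inverse problem is to find $\Om$ and $\lambda$ from these matrices. We use three standard facts about Lipschitz domains \cite{AK,McLean,Verchota}. Functions are complex-valued and the dot product is bilinear.

\smallskip\noindent\emph{Normal derivative.}
Call $u$ \emph{admissible} if it is harmonic in $E$ and $\nabla u$ is square integrable on bounded subsets of $E$. Its exterior normal derivative acts on $v\in H^1(\Om)$ by
\begin{equation}\label{green}
\flux{u}{v}=-\int_E\nabla u\cdot\nabla\tilde v ,
\end{equation}
where $\tilde v\in H^1(\RR^2)$ is any compactly supported extension of $v$. The choice of $\tilde v$ does not matter. For a harmonic polynomial $u$, the pairing equals $\int_{\p\Om}v\,\p_\nu u\,d\sigma=\int_\Om\nabla u\cdot\nabla v$.

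\smallskip\noindent\emph{Jump relation.}
For $\varphi\in L^2(\p\Om)$, the function $S\varphi$ is admissible, with exterior normal derivative $(\frac12I+K^*)\varphi$. A harmonic polynomial $H$, applied as a background field, produces the potential $u=H+S\varphi$ with $(\lambda I-K^*)\varphi=\p_\nu H$. For this potential, therefore,
\begin{equation}\label{jump}
\flux{u}{v}=\Big(\lambda+\frac12\Big)\int_{\p\Om}v\,\varphi\,d\sigma .
\end{equation}

\smallskip\noindent\emph{Extension.}
By the Sobolev extension theorem and Poincar\'e's inequality, there is $C_\Om\ge1$ such that each $v\in H^1(\Om)$ of mean zero has a compactly supported extension $\tilde v\in H^1(\RR^2)$ with
\begin{equation}\label{ext}
\|\nabla\tilde v\|_{L^2(\RR^2)}\le C_\Om\|\nabla v\|_{L^2(\Om)} .
\end{equation}

\subsection{Faber polynomials and Grunsky coefficients}

Let
\[
\Psi(w)=w+a_0+\frac{a_1}{w}+\frac{a_2}{w^2}+\cdots
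\]
map $\{|w|>\gamma\}$ conformally onto $E$. We recall some classical identities from \cite[Chapter 4]{Duren}. The Faber polynomials $F_m(z)=\sum_{n=0}^mp_{mn}z^n$ are generated by
\begin{equation}\label{log}
\log\frac{\Psi(w)-z}{w}=-\sum_{m=1}^\infty\frac{F_m(z)}{m\,w^m},\qquad z\in\ol\Om,\ |w|>\gamma .
\end{equation}
For fixed $w$ the convergence is uniform in $z$, by Cauchy's estimates. Each $F_m$ is monic and depends only on $a_0,\dots,a_{m-1}$; for example, $F_1=z-a_0$ and $F_2=z^2-2a_0z+a_0^2-2a_1$. The Grunsky coefficients $c_{mn}$ are defined by
\[
F_m(\Psi(w))=w^m+\sum_{n=1}^\infty c_{mn}w^{-n},\qquad |w|>\gamma,
\]
and they satisfy $nc_{mn}=mc_{nm}$ and $c_{m1}=ma_m$.

We normalize these objects by
\[
f_m=\frac{F_m}{\sqrt m\,\gamma^m},\qquad g_{mn}=\sqrt{\frac nm}\,\frac{c_{mn}}{\gamma^{m+n}},\qquad G=(g_{mn})_{m,n\ge1} .
\]
Then $G=G^T$ and
\begin{equation}\label{faber}
f_m(\Psi(\gamma\zeta))=\frac{\zeta^m}{\sqrt m}+\sum_{k=1}^\infty g_{mk}\frac{\zeta^{-k}}{\sqrt k},\qquad|\zeta|>1 .
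\end{equation}
Let $P=(p_{mn})_{m,n\ge1}$ and $L=P^{-1}\operatorname{diag}(\sqrt m\,\gamma^m)$. Both are lower triangular with nonzero diagonal, and
\begin{equation}\label{L}
z^m=\sum_{k=1}^mL_{mk}f_k(z)+\text{const},\qquad L_{11}=\gamma,\quad L_{21}=2a_0\gamma,\quad L_{22}=\sqrt2\,\gamma^2 .
\end{equation}
A bar over a matrix means entrywise conjugation, a star means the conjugate transpose, and $\|\cdot\|$ is the norm of $\ell^2$ or the associated operator norm.

\section{Previous studies}\label{sec:prev}

This section is for comparison and attribution. None of its results is assumed later.

\subsection{The extreme conductivity case}

When $\lambda=\pm\frac12$, the potential obeys a Dirichlet or Neumann condition on $\p\Om$, and $\Psi$ carries the problem to the exterior of a disk. This is the basis of the reconstructions in \cite{KLL,CHL}; see \cite{MR} for a related formula for cavities. In \cite{CKL1} the result was rewritten with Faber polynomials. It then takes the form \eqref{shape} below, with $\NN^{(j)}$ in place of $\tN^{(j)}$.

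\subsection{The arbitrary conductivity case}

The published proof has three stages.
\begin{enumerate}
\item For a $C^{1,\alpha}$ boundary, $\Psi'$ extends continuously to $|w|=\gamma$. Jung and Lim \cite{JL} used this to build bases of $H^{\pm1/2}(\p\Om)$ and computed the layer potential operators in those bases.
\item Choi, Kim and Lim \cite{CKL2} inverted $\lambda I-K^*$ in that basis, using the bound $\|G\|<1$ for quasicircles \cite[Chapter 9]{Pommerenke}. This gave the GPTs in the Faber basis. Theorems 4.2 and 4.4 of \cite{CHKL} are deduced from it.
\item For a star-shaped inclusion with corners, \cite[Section 5]{CHKL} traps $\Om$ between two families of analytic domains. Shape monotonicity of eight combinations of tensors, convergence of the Grunsky resolvents and an exchange of two limits then give Theorems 5.1 and 5.2 there.
\end{enumerate}
Choi and Lim \cite{CL} recently extended the factorizations to several inclusions with analytic boundaries. The link between the NP operator and the Grunsky matrix is classical \cite{Schiffer}; see also \cite{CKL3,JK}.

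We replace all three stages by Lemma \ref{lem:flux} and two applications of it, but several ideas are borrowed. Integrating over level curves is the area method from the classical proof of Grunsky's inequalities \cite{Duren}. Lemma \ref{lem:G} is known, and our proof of it follows the traditional comparison of interior and exterior energies (cf.\ \cite{Ahlfors}). Expanding $S\varphi$ by means of \eqref{log} is the geometric multipole expansion of \cite{CKL2}, where a pair of matrix equations resembling \eqref{system} is solved for the density. The modified GPTs and the cancellation in Subsection \ref{sub:inv} are due to \cite{CHKL}.

\section{Reconstruction of a Lipschitz inclusion}\label{sec:main}

\subsection{A flux identity}

Let $x,y,s$ be row sequences, with $x$ finitely supported. We say that an admissible function $u$ \emph{has coefficients} $(x,y,s)$ if
\begin{equation}\label{coef}
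u(\Psi(\gamma\zeta))=\sum_{k=1}^\infty\frac1{\sqrt k}\Big(x_k\zeta^k-y_k\zeta^{-k}-s_k\ol\zeta^{\,-k}\Big),\qquad|\zeta|>1,
\end{equation}
with each of the power series convergent. By \eqref{faber}, the coefficients of $f_m$ are the $m$th rows of $(I,-G,0)$.

\begin{lemma}\label{lem:flux}
If an admissible function $u$ has coefficients $(x,y,s)$, then $y,s\in\ell^2$ and $\flux u1=0$. Moreover, for all $n\ge1$,
\begin{equation}\label{flux}
\frac1{2\pi}\flux{u}{f_n}=\big(y+(x+s)G\big)_n,\qquad
\frac1{2\pi}\flux{u}{\ol{f_n}}=\big(x+s+y\,\ol G\big)_n .
\end{equation}
\end{lemma}

\begin{proof}
By conformal invariance, \eqref{coef} has a finite Dirichlet integral over $1<|\zeta|<2$. This integral is at least $2\pi\sum_k(1-4^{-k})(|y_k|^2+|s_k|^2)$, so $y,s\in\ell^2$. The case $u=f_n$ shows that the rows of $G$ are in $\ell^2$.

Let $v$ be $1$, $f_n$ or $\ol{f_n}$, and in \eqref{green} let $\tilde v$ be $v$ cut off smoothly far from $\Om$. The smooth domains $\Psi(\{|w|>\gamma r\})$ exhaust $E$ as $r\downarrow1$. We apply Green's formula in them and pass to the variable $\zeta=re^{i\theta}$. Since the flux $\p_\nu u\,d\sigma$ is conformally invariant,
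\[
\flux uv=\lim_{r\downarrow1}\int_0^{2\pi}v\;r\p_ru\,d\theta,\qquad
r\p_ru=\sum_{k=1}^\infty\sqrt k\,\Big((x_kr^k+s_kr^{-k})e^{ik\theta}+y_kr^{-k}e^{-ik\theta}\Big).
\]
For $v=1$ the integral vanishes. For $v=f_n$ and $v=\ol{f_n}$, Parseval's identity and \eqref{faber} show that it is $2\pi$ times
\[
y_n+\sum_k(x_k+r^{-2k}s_k)\,g_{nk}\qquad\text{and}\qquad r^{2n}x_n+s_n+\sum_kr^{-2k}y_k\,\ol{g_{nk}},
\]
respectively. By Cauchy--Schwarz, both series converge absolutely at $r=1$. Letting $r\downarrow1$ and using $g_{nk}=g_{kn}$ gives \eqref{flux}.
\end{proof}

\begin{lemma}\label{lem:G}
The matrix $G$ is a bounded operator on $\ell^2$, and $\|G\|<1$.
\end{lemma}

\begin{proof}
Let $x$ be finitely supported. The polynomial $p=\sum_mx_mf_m$ has coefficients $(x,-xG,0)$, so \eqref{flux} gives
\[
\|\nabla p\|_{L^2(\Om)}^2=\flux p{\ol p}=2\pi\big(\|x\|^2-\|xG\|^2\big).
\]
Let $h$ be the function with coefficients $(0,\ol x,0)$. Direct integration over $|\zeta|>1$ gives $\|\nabla h\|_{L^2(E)}^2=2\pi\|x\|^2$. If $p_\Om$ is the mean of $p$ over $\Om$, then Lemma \ref{lem:flux}, \eqref{green} and \eqref{ext} yield
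\[
2\pi\|x\|^2=\flux h{p-p_\Om}\le C_\Om\|\nabla h\|_{L^2(E)}\|\nabla p\|_{L^2(\Om)}
=2\pi C_\Om\|x\|\big(\|x\|^2-\|xG\|^2\big)^{1/2}.
\]
Hence $\|xG\|^2\le(1-C_\Om^{-2})\|x\|^2$.
\end{proof}

\subsection{Matrix factorizations}

Since $\ol G=G^*$, the operator $\ol GG$ is nonnegative with norm less than one. Consequently
\[
Q:=(I-\ol GG)(4\lambda^2I-\ol GG)^{-1}=I+(1-4\lambda^2)(4\lambda^2I-\ol GG)^{-1}
\]
is bounded, positive and boundedly invertible on $\ell^2$. From $(G\ol G)G=G(\ol GG)$ we also get $\ol QG=GQ$.

\begin{theorem}\label{thm:factor}
For every bounded Lipschitz Jordan domain $\Om$ and every real $\lambda$ with $|\lambda|>\frac12$,
\begin{equation}\label{factor}
\NN^{(1)}=4\pi\,L\,GQ\,L^T,\qquad \NN^{(2)}=8\pi\lambda\,\ol L\,Q\,L^T .
\end{equation}
\end{theorem}

As $L$ is triangular, the outer multiplications in \eqref{factor} involve only finite sums.

\begin{proof}
Put $\varphi_m=(\lambda I-K^*)^{-1}[\p_\nu f_m]$ and $u_m=f_m+S\varphi_m$, and define
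\[
A_{mn}=\frac1{4\pi}\int_{\p\Om}f_n\,\varphi_m\,d\sigma,\qquad B_{mn}=\frac1{4\pi}\int_{\p\Om}\ol{f_n}\,\varphi_m\,d\sigma .
\]
The densities $\varphi_m$ have mean zero and $\lambda I-K^*$ commutes with conjugation, so \eqref{L} gives
\begin{equation}\label{NAB}
\NN^{(1)}=4\pi\,L\,A\,L^T,\qquad\NN^{(2)}=4\pi\,\ol L\;\ol B\,L^T .
\end{equation}
Integrating the real part of \eqref{log} against $\varphi_m$, we find
\[
S\varphi_m(\Psi(\gamma\zeta))=-\sum_{k=1}^\infty\frac1{\sqrt k}\Big(A_{mk}\zeta^{-k}+B_{mk}\ol\zeta^{\,-k}\Big).
\]
Thus the coefficients of $u_m$ are the $m$th rows of $(I,\,A-G,\,B)$. On the other hand, by \eqref{jump}, the left-hand sides of \eqref{flux} for $u=u_m$ are $(2\lambda+1)A_{mn}$ and $(2\lambda+1)B_{mn}$. Lemma \ref{lem:flux} therefore says that $A$ and $B$ have rows in $\ell^2$ and that
\[
(2\lambda+1)A=A-G+(I+B)G,\qquad(2\lambda+1)B=I+B+(A-G)\ol G .
\]
Equivalently,
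\begin{equation}\label{system}
2\lambda A=BG,\qquad 2\lambda B=I-G\ol G+A\ol G .
\end{equation}
Eliminating $A$, row by row in $\ell^2$, leaves $B(4\lambda^2I-G\ol G)=2\lambda(I-G\ol G)$. Hence $B=2\lambda\ol Q$ and $A=\ol QG=GQ$, and \eqref{NAB} becomes \eqref{factor}.
\end{proof}

\subsection{Inversion formula}\label{sub:inv}

The modified GPTs of \cite{CHKL} are built from $\NN^{(1/2)}=\NN^{(1)}(\NN^{(2)})^{-1}$ by
\begin{equation}\label{modified}
\begin{gathered}
\MM=\Big(I-\ol{\NN^{(1/2)}}\,\NN^{(1/2)}\Big)\Big(I-4\lambda^2\,\ol{\NN^{(1/2)}}\,\NN^{(1/2)}\Big)^{-1},\\
\tN^{(2)}=\MM\,\NN^{(2)},\qquad\tN^{(1)}=\NN^{(1/2)}\,\MM\,\NN^{(2)} .
\end{gathered}
\end{equation}
In \cite{CHKL} these infinite matrices are multiplied and inverted formally. To make the operations precise, we name the space on which they take place. Let $c_{00}$ be the set of finitely supported columns, and let $X$ consist of all columns $\xi$ with
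\[
\|\xi\|_X:=\sup\big\{|c^*\xi|:\ c\in c_{00},\ |c^*\NN^{(2)}c|\le1\big\}<\infty .
\]
This is the usual reproducing kernel space \cite{Aronszajn} of $\pm\NN^{(2)}$, and it depends on the measured data alone. Let $\ol X$ be the space of conjugate columns. By $\NN^{(1/2)}$ we mean the bounded operator $X\to\ol X$ for which $\NN^{(1/2)}\NN^{(2)}=\NN^{(1)}$ on $c_{00}$. Its conjugate maps $\ol X$ to $X$, and $\MM$ is an operator on $X$, applied to the columns of $\NN^{(2)}$.

\begin{lemma}\label{lem:mod}
The operator $\NN^{(1/2)}$ exists and is unique, the inverse in \eqref{modified} exists on $X$, and
\begin{equation}\label{tilde}
\tN^{(1)}=\frac{\pi}{\lambda^2}\,L\,G\,L^T,\qquad\tN^{(2)}=\frac{2\pi}{\lambda}\,\ol L\,L^T .
\end{equation}
\end{lemma}

\begin{proof}
By triangularity, $\ol L$ is a bijection of the space of all columns, and $L^T$ is a bijection of $c_{00}$. For $b=L^Tc$ and any column $\eta$ we have $c^*\ol L\eta=b^*\eta$ and, by \eqref{factor}, $c^*\NN^{(2)}c=8\pi\lambda\,b^*Qb$. As $b^*Qb$ is comparable to $\|b\|^2$, the maps $\ol L:\ell^2\to X$ and $L:\ell^2\to\ol X$ are isomorphisms. In particular, $\NN^{(2)}c_{00}=\ol LQc_{00}$ is a dense subspace of $X$. This gives uniqueness, and \eqref{factor} shows that
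\[
\NN^{(1/2)}=\frac1{2\lambda}\,L\,G\,\ol L^{-1}
\]
has the required property. It follows that $4\lambda^2\,\ol{\NN^{(1/2)}}\,\NN^{(1/2)}=\ol L\,(\ol GG)\,\ol L^{-1}$. By Lemma \ref{lem:G} the inverse in \eqref{modified} exists, and $\MM=(4\lambda^2)^{-1}\,\ol L\,Q^{-1}\,\ol L^{-1}$. Multiplying $\NN^{(2)}$ by $\MM$, and then by $\NN^{(1/2)}$, gives \eqref{tilde}.
\end{proof}

We arrive at the main theorem, which contains Theorems 4.4 and 5.2 of \cite{CHKL}.

\begin{theorem}\label{thm:main}
Let $\Om$ be a bounded Lipschitz Jordan domain, and let $0<\sigma_c\ne\sigma_m<\infty$.
\begin{itemize}
\item[\rm(a)] The parameter $\lambda$ solves the equation
\begin{equation}\label{lambda}
\lambda=\pi\,\frac{\tN^{(2)}_{11}\,\tN^{(2)}_{22}-\tN^{(2)}_{12}\,\tN^{(2)}_{21}}{\big(\tN^{(2)}_{11}\big)^3} .
\end{equation}
\item[\rm(b)] The exterior conformal mapping of $\Om$ is given by
\begin{equation}\label{shape}
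\gamma^2=\frac{\lambda}{2\pi}\,\tN^{(2)}_{11},\qquad a_0=\frac{\tN^{(2)}_{12}}{2\,\tN^{(2)}_{11}},\qquad
a_m=\frac{\lambda^2}{\pi m}\sum_{n=1}^mp_{mn}\,\tN^{(1)}_{n1}\quad(m\ge1).
\end{equation}
Thus $a_m$ is computed recursively from $\lambda$, $\tN^{(2)}_{11}$, $\tN^{(2)}_{12}$ and $\tN^{(1)}_{11},\dots,\tN^{(1)}_{m1}$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{L} and \eqref{tilde},
\[
\begin{pmatrix}\tN^{(2)}_{11}&\tN^{(2)}_{12}\\[1mm] \tN^{(2)}_{21}&\tN^{(2)}_{22}\end{pmatrix}
=\frac{2\pi\gamma^2}{\lambda}\begin{pmatrix}1&2a_0\\[1mm] 2\ol{a_0}&4|a_0|^2+2\gamma^2\end{pmatrix}.
\]
The first row gives $\gamma^2$ and $a_0$. The determinant is $2\gamma^2(\tN^{(2)}_{11})^2=\frac\lambda\pi(\tN^{(2)}_{11})^3$, which is \eqref{lambda}. Finally, $PL=\operatorname{diag}(\sqrt m\,\gamma^m)$, so
\[
\frac{\lambda^2}{\pi}\big(P\,\tN^{(1)}\big)_{m1}=\sqrt m\,\gamma^{m+1}g_{m1}=c_{m1}=ma_m .
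\]
This is a recursion because $p_{m1},\dots,p_{mm}$ involve only $a_0,\dots,a_{m-1}$.
\end{proof}

\begin{remark}
The list of data at the end of \cite[Theorem 4.4(b)]{CHKL} omits $\tN^{(2)}_{11}$, which enters through $a_0$. It has to be included: for $m=2$ the other data fix only $\lambda$, $a_0\gamma^2$, $a_1$ and $a_2+a_0a_1$.
\end{remark}

\begin{remark}
Some interpretation of \eqref{modified} is unavoidable, because $(\NN^{(2)})^{-1}$ need not have finite entries. For a disk with center $a_0$ and radius $\gamma\le|a_0|$, the $(1,1)$ entry of the formal inverse $\frac\lambda{2\pi}(L^T)^{-1}\ol L^{-1}$ is the divergent series $\frac\lambda{2\pi}\sum_kk\,|a_0|^{2k-2}\gamma^{-2k}$.
\end{remark}

\section{Truncated measurements}\label{sec:trunc}

The proof of the main theorem is complete. The computations in \cite[Section 6]{CHKL} suggest a second reading of \eqref{modified}, in which the GPT matrices are first truncated. We check that it leads to the same modified GPTs. Write $T_J$ for the leading $J\times J$ block of a matrix $T$.

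\begin{prop}
For every $J\ge1$, all inverses exist when \eqref{modified} is evaluated with $\NN^{(1)}_J$, $\NN^{(2)}_J$ and the true value of $\lambda$. As $J\to\infty$, the resulting matrices converge entrywise to $\tN^{(1)}$ and $\tN^{(2)}$.
\end{prop}

\begin{proof}
Give $\ell^2$ the equivalent norm $\|b\|_Q=(b^*Qb)^{1/2}$, and let $\Pi$ be the orthogonal projection onto $\CC^J\subset\ell^2$ for this norm. Then $\ol\Pi$ is the orthogonal projection for $\|\cdot\|_{\ol Q}$. Because $\ol GG$ commutes with $Q$,
\[
\|Gb\|_{\ol Q}^2=b^*\ol GGQb\le\|G\|^2\|b\|_Q^2 .
\]
Hence $W=\Pi\,\ol G\,\ol\Pi\,G$ has $Q$-norm at most $\|G\|^2<1$ and range in $\CC^J$, and $W\to\ol GG$ strongly as $J\to\infty$. By the Neumann series, $Y=(4\lambda^2I-W)(I-W)^{-1}$ exists, preserves $\CC^J$, and tends strongly to $Q^{-1}$.

On $\CC^J$ we have $(GQ)_J=(\ol QG)_J=\ol Q_J\ol\Pi G$. With the invertible matrix $V=\ol L_JQ_J$, triangularity of $L$ turns \eqref{factor} into
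\[
\NN^{(1)}_J=4\pi\,\ol V\,\ol\Pi\,G\,L_J^T,\qquad\NN^{(2)}_J=8\pi\lambda\,V L_J^T .
\]
The truncated versions of $\NN^{(1/2)}$ and $\MM$ are thus $(2\lambda)^{-1}\ol V\,\ol\Pi\,GV^{-1}$ and $(4\lambda^2)^{-1}VYV^{-1}$. Those of $\tN^{(1)}$ and $\tN^{(2)}$ are
\[
\frac\pi{\lambda^2}\,L_J\,(GQY)_J\,L_J^T\qquad\text{and}\qquad\frac{2\pi}\lambda\,\ol L_J\,(QY)_J\,L_J^T .
\]
Since $QY\to I$ strongly and $L$ is triangular, each entry tends to the corresponding entry in \eqref{tilde}.
\end{proof}

\section{Conclusion}\label{sec:concl}

A single identity for the flux of an exterior harmonic function yields both the strict Grunsky inequality and the factorizations of the GPTs, and the inversion formula then follows by algebra. The conformal mapping is used only in the open exterior, so corners need no separate treatment. In particular, the piecewise smoothness and star-shapedness assumed in \cite{CHKL} can be dropped, as anticipated at the end of that paper. We have not addressed whether \eqref{lambda} has only one solution, or whether the fixed-point iteration used in \cite{CHKL} to solve it always converges.

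\end{document}
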